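\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\title{Logarithmic factors in the contraction rates\\ of Dirichlet process mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the power of $\log n$ in the worst-case Hellinger contraction rate of Dirichlet process location mixtures of normals with sub-Gaussian mixing distributions. For a base density proportional to $\exp(-|\theta|^{\beta})$ with $\beta\geq1$, the rate is $n^{-1/2}(\log n)^{(1+\beta)/4}$, up to a factor $\log\log n$. Thus the usual normal base measure gives $n^{-1/2}(\log n)^{3/4}$ and is not minimax, whereas Laplace and Student base measures are minimax up to $\log\log n$. The same rates hold for the Bayesian predictive density. The main step is a bound on the ratio of the prior masses of two Hellinger balls.
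\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent observations from $f_0=f_{G_0}$, where
\[
f_G(y)=\int\phi(y-\theta)\,G(\dd\theta)
\]
and $\phi$ is the standard normal density. The unknown mixing distribution belongs to the sub-Gaussian class
\[
\cG_s=\Bigl\{G_0:\int e^{\theta^2/s^2}G_0(\dd\theta)\leq2\Bigr\},\qquad s>0.
\]
We give $G$ the Dirichlet process prior $\Pi$ with total mass $\alpha$ and base density $h$ (Ferguson, 1973; Lo, 1984). Errors are measured in the Hellinger distance
\[
d(f,f')=\Bigl\{\int(\sqrt f-\sqrt{f'})^2\Bigr\}^{1/2}.
\]

The standard example is a normal $h$. For this choice, Ghosal and van der Vaart (2001) proved that the posterior contracts at the rate $n^{-1/2}(\log n)^{3/2}$. We know of no published bound for this posterior below $n^{-1/2}\log n$. The minimax lower bound is $n^{-1/2}(\log n)^{1/2}$ (Kim, 2014). This leaves open what the true power of the logarithm is, and in particular whether the posterior is minimax.

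We answer both questions. Up to a factor $\log\log n$, the worst-case rates are as follows.
\begin{center}
\begin{tabular}{l|l}
\hline
base density & contraction rate\\
\hline
Laplace or Student & $n^{-1/2}(\log n)^{1/2}$\\
normal & $n^{-1/2}(\log n)^{3/4}$\\
$\propto\exp(-|\theta|^\beta)$, $\beta>1$ & $n^{-1/2}(\log n)^{(1+\beta)/4}$\\
\hline
\end{tabular}
\end{center}
The risk is bounded by a difference of two logarithms of integrated likelihoods. Each may be of order $(\log n)^2$ or larger. We show that they share a log-determinant term and a term coming from the base density, and that these cancel up to a smaller error.

Section 2 fixes the notation and the assumptions. Section 3 compares the prior masses of Hellinger balls. Section 4 derives the upper and lower bounds on the rate, and Section 5 concludes. The longer proofs are in the appendix.

\section{Notations and Assumptions}

Throughout, $h$ is positive, $\log h$ is locally absolutely continuous, and for some $\beta\geq1$,
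\begin{equation}
|(\log h)'(\theta)|\leq C(1+|\theta|)^{\beta-1}.\label{H1}
\end{equation}
For the lower bounds only, we also assume
\begin{equation}
\beta>1\quad\text{and}\quad h(\theta)\leq Ce^{-c|\theta|^\beta}.\label{H2}
\end{equation}
Every normal density satisfies both conditions with $\beta=2$. Laplace and Student densities satisfy (\ref{H1}) with $\beta=1$.

We put
\[
\ell=\log n,\qquad A_n=\ell^{(1+\beta)/2}(\log\ell)^2,\qquad N=\lceil\ell^{3+\beta}\rceil,\qquad \eps=n^{-1/2}\ell^{-1}.
\]
The positive constants $c$ and $C$ depend only on $s,\alpha,\beta,h$, and may change from line to line. The letter $P$ stands for $\ell^C$, with the same convention. We write $x=P^{\pm k}y$ for $P^{-k}y\leq x\leq P^ky$. All statements are for sufficiently large $n$, uniformly in $G_0\in\cG_s$.

Let $R$ be a constant multiple of $\sqrt\ell$, large enough that
\begin{equation}
e^{-R^2/2}+G_0(|\theta|>R/2)+\int_{|y|>R/2}(1+y^2)(f_0+\phi)\,\dd y\leq n^{-4}.\label{tails}
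\end{equation}
We use the intervals $J=[-R/2,R/2]$, $I=[-R,R]$, and $Y=[-2R,2R]$. The restriction of a measure $G$ to $I$ is $G^I$, and the restriction of $G_0$ to $J$ is $\bar G$. The notation $f_\mu$ also applies to finite signed measures, and $\mu(\Phi)$ means $\int\Phi\,\dd\mu$.

We write $d(G)=d(f_G,f_0)$ and $L_n(G)=\prod_{i\leq n}f_G(X_i)/f_0(X_i)$. The posterior is $\Pi_n$, and the predictive density is $\hat f_n=\int f_G\,\dd\Pi_n$.

We use the gamma process representation of the prior. Let $\Gamma=\sum w\delta_\theta$, where the sum is over a Poisson process with intensity
\begin{equation}
\alpha h(\theta)\,\dd\theta\;e^{-w}w^{-1}\dd w.\label{intensity}
\end{equation}
Its total mass $|\Gamma|$ has the gamma distribution with shape $\alpha$. The measure $\Gamma/|\Gamma|$ has law $\Pi$ and is independent of $|\Gamma|$.

\section{Prior masses of Hellinger balls}

For a sufficiently large constant $C_0$, define
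\[
B_0=\{G:d(G)^2\leq C_0/n\},\qquad B_1=\{G:d(G)^2\leq N/n\}.
\]

\begin{thm}\label{ratio}
Under (\ref{H1}),
\[
\Pi(B_0)\geq\exp(-C\ell^{2+\beta/2})\qquad\text{and}\qquad\Pi(B_1)\leq e^{CA_n}\,\Pi(B_0).
\]
\end{thm}

See the appendix for the proof.

\begin{rem}
Ghosal, Ghosh, and van der Vaart (2000) used ratios of prior masses to remove logarithmic factors in finite-dimensional models. For normal mixtures, the usual arguments use a lower bound on the prior mass of one neighbourhood. See Ghosal and van der Vaart (2001), Walker, Lijoi, and Pr\"unster (2007), and Scricciolo (2011). That approach pays for fixing about $\ell$ atoms, each to a precision that is a power of $n$. In the ratio, most of this cost cancels.
\end{rem}

\section{Contraction rates}

We first turn Theorem \ref{ratio} into an upper bound. We then show that its power of $\ell$ cannot be lowered. Both steps use the following lemma, which is also proved in the appendix.

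\begin{lem}\label{numerator}
There is a constant $c_0>0$ such that
\[
\E\Bigl(\int e^{c_0nd(G)^2}L_n\,\dd\Pi\Bigr)^{1/2}\leq e^{C\ell\log\ell}\,\Pi(B_1)^{1/2}.
\]
\end{lem}

\begin{thm}\label{upper}
Under (\ref{H1}), every $G_0\in\cG_s$ satisfies
\[
\E\,d(\hat f_n,f_0)^2\leq\E\int d(G)^2\,\dd\Pi_n\leq C\,\frac{(\log n)^{(1+\beta)/2}(\log\log n)^2}{n}.
\]
\end{thm}

\begin{proof}
The first inequality follows from convexity.

If $G\in B_0$, then $G(I)\geq1/2$ by Lemma \ref{hellinger}(a). Hence $\log(f_0/f_G)(y)\leq C(\ell+y^2)$. The elementary inequality
\[
a\log(a/b)-a+b\leq C\{1+\log_+(a/b)\}(\sqrt a-\sqrt b)^2
\]
and (\ref{tails}) then give $\int f_0\log(f_0/f_G)\leq C\ell/n$. By Jensen's inequality, for every sample size $m$,
\begin{equation}
\E\log\int L_m\,\dd\Pi\geq\log\Pi(B_0)-C\ell m/n.\label{den}
\end{equation}
By Lemma \ref{numerator} and Jensen's inequality,
\begin{equation}
\E\log\int e^{c_0nd(G)^2}L_n\,\dd\Pi\leq\log\Pi(B_1)+C\ell\log\ell.\label{num}
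\end{equation}
Finally,
\[
c_0n\int d(G)^2\,\dd\Pi_n\leq\log\int e^{c_0nd(G)^2}L_n\,\dd\Pi-\log\int L_n\,\dd\Pi.
\]
Take expectations and apply (\ref{den}), (\ref{num}), and Theorem \ref{ratio}.
\end{proof}

\begin{thm}\label{lower}
Assume (\ref{H1}) and (\ref{H2}). For every $s>0$ there are $c>0$ and $G_0=G_{0,n}\in\cG_s$ with the following property. Put $\rho_n=c\,n^{-1/2}(\log n)^{(1+\beta)/4}$. Then, uniformly in $m\in[n,2n]$,
\[
\E\,\Pi_m\{G:d(G)\leq\rho_n\}\to0\qquad\text{and}\qquad\Pr\{d(\hat f_m,f_0)\leq\rho_n\}\to0.
\]
\end{thm}

\begin{proof}
Let $\kappa>0$ be a small constant, chosen below. Until then, no other constant depends on $\kappa$. Put
\[
W=\min(1,s)\sqrt\ell/8,\qquad v=(\kappa W^\beta/n)^{1/2},\qquad b=nv^2W=\kappa W^{\beta+1}.
\]
Since $\beta>1$, we have $b/(\ell\log\ell)\to\infty$. Let $G_0$ have density $ve^{-\theta^2/2}$ on $[W,2W]$, with its remaining mass at $0$. It belongs to $\cG_s$, because $vWe^{4W^2/s^2}\to0$.

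\emph{Step 1: the posterior has few distant atoms.} We have
\[
\int\frac{f_0^2}{\phi}-1=\iint(e^{\theta\theta'}-1)\,G_0(\dd\theta)G_0(\dd\theta')\leq3v^2W.
\]
By the Cauchy--Schwarz inequality, an event of probability at most $e^{-7b}$ under $\phi^{\otimes m}$ has probability at most $e^{-b/2}$ under $f_0^{\otimes m}$.

Call $G$ \emph{sparse} if its restriction to $(W/2,\infty)$ is the sum of at most $C_1\kappa W$ atoms and a measure of mass at most $n^{-2}$. In the stick-breaking representation (Sethuraman, 1994), the mass left after $N$ atoms exceeds $n^{-2}$ with probability $\Pr\{\mathrm{Poisson}(2\alpha\ell)\geq N\}\leq e^{-N}$. Therefore, for a large constant $C_1$, condition (\ref{H2}) gives
\[
\Pi(\text{not sparse})\leq e^{-N}+\Bigl(N\int_{W/2}^\infty h\Bigr)^{C_1\kappa W}\leq e^{-9b}.
\]

Let $L^\phi=\prod_{i\leq m}f_G(X_i)/\phi(X_i)$. Apply Markov's inequality, using Lemma \ref{numerator} with true distribution $\delta_0$ and sample size $m$. Under $\phi^{\otimes m}$, each of the bounds
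\[
\int_{\text{not sparse}}L^\phi\,\dd\Pi\leq e^{-2b},\qquad\int e^{c_0m\,d(f_G,\phi)^2}L^\phi\,\dd\Pi\leq e^{16b}
\]
fails with probability at most $e^{-7b}$. The prior probability that all $m$ latent means coincide is at least $cm^{-\alpha}$. Thus, for all data,
\[
\int L^\phi\,\dd\Pi\geq cm^{-\alpha}\int e^{\theta\sum X_i-m\theta^2/2}h(\theta)\,\dd\theta\geq cm^{-\alpha-1/2}\geq e^{-b}.
\]
It follows that, with $f_0^{\otimes m}$-probability tending to one,
\begin{equation}
\Pi_m(\mathcal S)\geq1-2e^{-b},\qquad\mathcal S=\{G\text{ sparse}:d(f_G,\phi)^2\leq Cv^2W\}.\label{good}
\end{equation}

\emph{Step 2: a linear functional separates $\mathcal S$ from $G_0$.} For a positive measure $\mu$, put $M_\mu=f_\mu/\phi$ and
\begin{align*}
U_\mu(y)&=\sqrt{\phi(y)}\,\{M_\mu(y+1/W)-2M_\mu(y)+M_\mu(y-1/W)\}\\
&=(2\pi)^{-1/4}\int4\sinh^2\Bigl(\frac{\theta}{2W}\Bigr)e^{\theta^2/2-(y-2\theta)^2/4}\mu(\dd\theta)\geq0.
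\end{align*}
Let $F=[2W,4W]$ and $F^+=[2W-1,4W+1]$. On $F^+$ we always have $M_\mu\leq\sqrt n\,\mu(\mathbb R)$.

If $G\in\mathcal S$ or $G=G_0$, then $M_G\leq4$ on $F^+$. Otherwise the convex function $M_G$ would exceed $4$ on a half-line starting in $F^+$. This would give $d(f_G,\phi)^2\geq\int_{4W+1}^\infty\phi\geq n^{-1/2}$, which is false.

The ratio $\phi(y)/\phi(y\pm1/W)$ is bounded on $F$. Hence, whenever $M_G,M_{G'}\leq5$ on $F^+$,
\begin{equation}
\|U_G-U_{G'}\|_{L^2(F)}\leq C\,d(f_G,f_{G'}).\label{UL2}
\end{equation}

Let $G\in\mathcal S$. Apart from mass at most $n^{-2}$, it is a sum of at most $1+C_1\kappa W$ pieces: its restriction to $(-\infty,W/2]$, and single atoms. Each piece $\mu$ satisfies
\[
\Bigl(\int_FU_\mu\Bigr)^2\leq C\int_FU_\mu^2.
\]
For the first piece, this follows from $U_\mu(y+t)\leq e^{-t}U_\mu(y)$ for $y\in F$ and $t\geq0$. For an atom at $\theta$, use the same argument on each side of the interval $|y-2\theta|\leq2$, and the Cauchy--Schwarz inequality on that interval.

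All the functions $U_\mu$ are nonnegative, and $U_{\delta_0}=0$. Thus (\ref{UL2}) gives
\[
\int_FU_G\leq C(1+\kappa W)^{1/2}\|U_G\|_{L^2(F)}+n^{-1}\leq C\sqrt\kappa\,vW.
\]
Direct integration gives $\int_FU_{G_0}\geq c_1vW$. Choose $\kappa$ so that $C\sqrt\kappa\leq c_1/3$.

On the event (\ref{good}), the posterior mean $\hat G$ satisfies $\int_FU_{\hat G}\leq c_1vW/2$ and $M_{\hat G}\leq5$ on $F^+$, since $e^{-b}$ is smaller than every power of $n$. By (\ref{UL2}) and the Cauchy--Schwarz inequality, $d(G)\geq cv\sqrt W$ for $G=\hat G$ and for all $G\in\mathcal S$. This proves both claims.
\end{proof}

\begin{rem}
A normal base measure is therefore not minimax on any class $\cG_s$: its risk is at least $c\ell^{3/2}/n$, while a Laplace base measure has risk at most $C\ell(\log\ell)^2/n$. For $\beta=1$, the power of $\ell$ is optimal by the minimax lower bound of order $\ell/n$. See Kim (2014) and Polyanskiy and Wu (2021).
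\end{rem}

The bounds also apply to joint prediction. Let $K_n(G_0)$ be the Kullback--Leibler risk of the Bayesian predictive distribution of $(X_{n+1},\ldots,X_{2n})$ given $(X_1,\ldots,X_n)$.

\begin{cor}
Under (\ref{H1}), $\sup_{\cG_s}K_n\leq CA_n$. If (\ref{H2}) also holds, then $\sup_{\cG_s}K_n\geq c\,\ell^{(1+\beta)/2}$.
\end{cor}

\begin{proof}
As in Yano and Komaki (2015), write the risk as a difference of log marginal likelihoods:
\[
K_n=\E\log\int L_n\,\dd\Pi-\E\log\int L_{2n}\,\dd\Pi.
\]
The upper bound follows from (\ref{den}), (\ref{num}), and Theorem \ref{ratio}. The chain rule gives $K_n\geq\sum_{m=n}^{2n-1}\E\,d(\hat f_m,f_0)^2$, so the lower bound follows from Theorem \ref{lower}.
\end{proof}

\section{Discussion and Conclusion}

The tail of the base density determines the power of the logarithm. About $\sqrt\ell$ atoms can be at the limit of detection simultaneously, and the prior charges about $\ell^{\beta/2}$ for each. Their product $\ell^{(1+\beta)/2}$ exceeds the effective dimension $\ell$ exactly when $\beta>1$.

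A factor $\log\log n$ remains between our upper and lower bounds on the contraction rate. The lower bound concerns the worst case over $\cG_s$, so a particular $G_0$ may have a faster rate. We have treated one dimension and a known kernel variance. We do not treat Poisson mixtures, for which Favaro and Fortini (2026) ask the corresponding question.

\appendix
\section{Appendix}

The proof of Theorem \ref{ratio} has three stages. We replace the Hellinger distance by a norm (Lemmas \ref{maxp}--\ref{hellinger}). We attach widths $\sigma_j$ to a mixing measure and construct a well-conditioned discrete approximation of $G_0$ (Lemmas \ref{root}--\ref{nu}). We then control the Jacobian and the locations of the atoms (Lemmas \ref{chart} and \ref{location}).

Define
\[
\omega=(f_0+1/n)^{1/2},\qquad g(x)=\log\sup_{y\in\mathbb R}\frac{\phi(y-x)}{\omega(y)},\qquad\psi(x+i\eta)=g(x)+\frac{\eta^2}2.
\]
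Since $n^{-1/2}\leq\omega\leq1$, we have $-1\leq g\leq\ell/2$. Since $|f_0'|\leq Rf_0+R\phi(R)$, we have $|(\log\omega)'|\leq R/2$.

The function $e^{y^2/2}(f_0+1/n)$ is log-convex. Hence $y^2/2+\log\omega(y)$ has second derivative at least $1/2$. Its Legendre transform is $g(x)+x^2/2$, up to a constant. Consequently $g'$ is $1$-Lipschitz, $|g'|\leq R/2$, and
\begin{equation}
e^{g(x)}=\phi(y-x)/\omega(y)\qquad\text{at }x=x(y):=y+(\log\omega)'(y).\label{legendre}
\end{equation}

Put $T=\ell^2$, and consider the rectangles
\[
\Omega=(-5R,5R)+i(-3T,3T),\qquad\Omega_0=(-4R,4R)+i(-1,1).
\]
For $t\in\{1/2,1\}$, let $\|\Phi\|_t=\sup_\Omega|\Phi|e^{-t\psi}$. Let $\cE_t$ be the real vector space of holomorphic functions on $\Omega$ that are real on the real axis and have $\|\Phi\|_t<\infty$. Its unit ball is compact under locally uniform convergence. For a signed measure on $I$, or a finite combination of derivatives of point masses in $I$, put
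\[
\|\mu\|=\sup\{\mu(\Phi):\Phi\in\cE_1,\ \|\Phi\|_1\leq1\}.
\]
For a signed measure, $|\mu(I)|/e\leq\|\mu\|\leq\sqrt n\,|\mu|(I)$.

\begin{lem}\label{maxp}
If $\Phi$ is holomorphic on $\Omega$ and $|\Phi|\leq Me^{t\psi}$ on $\Omega\setminus\Omega_0$, then $\|\Phi\|_t\leq eM$.
\end{lem}

\begin{proof}
Let $z_0\in\Omega_0$ have real part $x_0$, and put
\[
E(z)=\exp[-t\{g(x_0)+g'(x_0)(z-x_0)+(z-x_0)^2/2\}].
\]
Since $g'$ is $1$-Lipschitz, $|E(x+i\eta)|\leq e^{-tg(x)+t\eta^2/2}$. Thus $|\Phi E|\leq eM$ on $\partial\Omega_0$. The maximum principle and $|E(z_0)|\geq e^{-t\psi(z_0)}$ give the claim.
\end{proof}

\begin{lem}\label{norm}
Let $\mu$ be a signed measure on $I$.
\begin{itemize}
\item[(a)] For real $y$, $\|\phi(y-\cdot)\|_1\leq\omega(y)$. Hence $|f_\mu|\leq\|\mu\|\,\omega$.
\item[(b)] $\|\mu\|\leq P\int_Y|f_\mu|/\omega+n^{-2}|\mu|(I)$.
\item[(c)] There is an integer $D\leq C\ell$ such that every $\Phi$ with $\|\Phi\|_1\leq1$ is within $n^{-2}$, on $I$, of its Taylor polynomial at $0$ of degree $D-1$.
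\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from the definition of $\psi$. Part (c) follows from Cauchy's estimates, because $|\Phi|\leq n^C$ on the disc of radius $2R$.

For (b), let $\|\Phi\|_1\leq1$. Put $\chi(z)=\exp\{-(z/T)^{4\lceil\ell\rceil}\}$ and $\Psi=\Phi\chi$. If $z\in\Omega$ and $|z|\geq T$, the angle between $z$ and the imaginary axis is $O(R/T)=o(1/\ell)$. Hence $|\chi|\leq e$ on $\Omega$, and $|\chi|\leq e^{-n}$ where $|\mathrm{Im}\,z|=2T$. Also $|\Psi-\Phi|\leq n^{-3}$ on $I$. For $y\in Y$ and $x=\mathrm{Re}\,z$,
\begin{equation}
|\Psi(z)e^{(z-y)^2/2}|\leq|\chi(z)|\,e^{g(x)+(x-y)^2/2}.\label{integrand}
\end{equation}
In the integrals below, horizontal segments at heights $\pm2T$ therefore contribute at most $n^Ce^{-n}$. Define
\[
\gamma(y)=\frac1{i\sqrt{2\pi}}\int_{-2iT}^{2iT}\Psi(z)e^{(z-y)^2/2}\,\dd z.
\]
Moving the vertical path to $\mathrm{Re}\,z=x(y)$ and using (\ref{legendre}) gives $|\gamma|\leq CT/\omega$ on $Y$.

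Let $\Lambda_\pm$ be the path from $-2iT$ to $2iT$ through $\pm2R-2iT$ and $\pm2R+2iT$. For $\theta\in I$, put
\[
Z_\pm(y)=\frac1{2\pi i}\int_{\Lambda_\pm}\frac{\Psi(z)}{z-\theta}\,e^{\{(z-y)^2-(\theta-y)^2\}/2}\,\dd z.
\]
Then $Z_+-Z_-=\Psi(\theta)$ and $Z_\pm'(y)=-\gamma(y)\phi(y-\theta)$. Hence
\[
\int_Y\gamma(y)\phi(y-\theta)\,\dd y=\Psi(\theta)+Z_-(-2R)-Z_+(2R).
\]
By (\ref{integrand}), the last two terms are $O(T\sqrt n\,e^{-R^2/2})=O(n^{-3})$. Integrating with respect to $\mu$ proves (b).
\end{proof}

\begin{lem}\label{hellinger}
Let $G$ be a probability measure. Let $\mu,\mu'$ be positive measures on $I$ of mass at most $2$.
\begin{itemize}
\item[(a)] $d(G)^2=d(G^I)^2+G(I^c)+O(n^{-2})$.
\item[(b)] If $d(\mu)^2\leq CN/n$, then $\|\mu-\bar G\|\leq P\eps$.
\item[(c)] If $\|\mu-\mu'\|\leq2\eps$, then $d(\mu)^2\leq Cd(\mu')^2+C/n$.
\end{itemize}
\end{lem}

\begin{proof}
Expanding the squares bounds the error in (a) by $2\int(f_0f_{G-G^I})^{1/2}$. Split this integral at $|y|=R/2$ and use (\ref{tails}).

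For (b), use $|f-f_0|\leq2\sqrt{f_0}\,|\sqrt f-\sqrt{f_0}|+(\sqrt f-\sqrt{f_0})^2$ to get
\[
\int_Y|f_\mu-f_0|/\omega\leq4\sqrt R\,d(\mu)+\sqrt n\,d(\mu)^2\leq P\eps.
\]
Now apply (\ref{tails}) and Lemma \ref{norm}(b).

For (c), put $q_a(x)=x^2/(x+a)$. This function is increasing, and $q_a(x+x')\leq2q_a(x)+2q_a(x')$. Moreover, $(\sqrt f-\sqrt a)^2$ is within a factor $4$ of $q_a(|f-a|)$. Considering $f_0\geq1/n$ and $f_0<1/n$ separately gives $q_{f_0}(2\eps\omega)\leq C/(n\ell)$. Integrate over $Y$ using Lemma \ref{norm}(a), and use (\ref{tails}) outside $Y$.
\end{proof}

Let $\Theta\subset I$ have at most $N$ points, and let $\theta\in I\setminus\Theta$. Taking $u$ and $\Phi$ in the unit balls of $\cE_{1/2}$ and $\cE_1$, define
\begin{align*}
p(\theta|\Theta)&=\sup\{u(\theta)^2:u=0\text{ on }\Theta\},\\
p_0(\theta|\Theta)&=\sup\{\Phi(\theta):\Phi=\Phi'=0\text{ on }\Theta\},\\
p_1(\theta|\Theta)&=\sup\{\Phi'(\theta):\Phi=\Phi'=0\text{ on }\Theta,\ \Phi(\theta)=0\}.
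\end{align*}

\begin{lem}\label{root}
The quantities $p$, $p_0$, and $p_1$ are within a factor $P$ of each other.
\end{lem}

\begin{proof}
Taking $\Phi=u^2$ gives $p\leq p_0$. Multiplication by $z-\theta$ gives $p_0\leq Pp_1$. Division by $z-\theta$ and Lemma \ref{maxp} give $p_1\leq ep_0$. It remains to show $p_0\leq Pp$.

We use the one-dimensional case of the theorem of Ohsawa and Takegoshi (1987). If $\varphi$ is subharmonic on a bounded plane domain $\Omega$ and finite at $\theta$, there is a holomorphic $v$ with $v(\theta)=e^{\varphi(\theta)/2}$ and $\int_\Omega|v|^2e^{-\varphi}\leq C(\mathrm{diam}\,\Omega)^2$, where $C$ is absolute.

Let $\Phi$ be admissible for $p_0$, with $\Phi(\theta)>0$. Put $B(z)=\prod_{t\in\Theta}(z-t)$ and $\varphi=\log|\Phi/B^2|$. We obtain $v$ with
\[
(Bv)(\theta)^2=\Phi(\theta),\qquad\int_\Omega|Bv|^2e^{-\psi}\leq CT^2.
\]
Put $\delta=T^{-2}N^{-1}$ and $z'=z-\delta(z-\theta)$. For $z\in\Omega$, the disc of radius $\delta$ about $z'$ lies in $\Omega$. On this disc $\psi=\psi(z)+O(1)$, because $\psi$ is $4T$-Lipschitz. The submean inequality gives $|(Bv)(z')|^2\leq Pe^{\psi(z)}$.

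Outside $\Omega_0$ we have $|B(z)|\leq(1-7T\delta)^{-N}|B(z')|\leq C|B(z')|$. By Lemma \ref{maxp}, the function $u(z)=B(z)v(z')$ has $\|u\|_{1/2}\leq P$. It vanishes on $\Theta$, and $u(\theta)^2=\Phi(\theta)$. Replacing it by $\{u(z)+\overline{u(\bar z)}\}/2$ makes it real on the real axis.
\end{proof}

For a positive measure $\mu$ on $I$, define the widths
\[
\sigma_j(\mu)=\sup_{V\subset\cE_{1/2},\ \dim V=j}\ \inf_{u\in V\setminus\{0\}}\frac{\mu(u^2)}{\|u\|_{1/2}^2}.
\]
They decrease in $j$, and they vanish when $j$ exceeds the number of support points. Also $\mu(I)/e\leq\sigma_1(\mu)\leq\sqrt n\,\mu(I)$. Since $\|u^2\|_1=\|u\|_{1/2}^2$,
\begin{equation}
|\sigma_j(\mu)-\sigma_j(\mu')|\leq\|\mu-\mu'\|.\label{weyl}
\end{equation}
The widths act as singular values of a Hankel form. For related decay estimates, see Beckermann and Townsend (2017). Part (c) below uses the maximal volume principle; see Goreinov, Tyrtyshnikov, and Zamarashkin (1997).

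\begin{lem}\label{widths}
Let $\mu$ be a positive measure on $I$.
\begin{itemize}
\item[(a)] $\sigma_{j+\lceil3R\rceil}(\mu)\leq\sigma_j(\mu)/4$.
\item[(b)] If $\mu=\sum_{i\leq k}w_i\delta_{\theta_i}$ has exactly $k\leq N$ atoms, then
\[
\prod_{i\leq k}w_i\,p(\theta_i|\theta_1,\ldots,\theta_{i-1})=P^{\pm k}\prod_{j\leq k}\sigma_j(\mu),
\]
and $w_i\,p(\theta_i|\{\theta_j:j\neq i\})\leq P\sigma_k(\mu)$ for some $i$.
\item[(c)] If $\mu$ consists of between $k$ and $N$ atoms, there are a restriction $\xi$ of $\mu$ to $k$ atoms and a $k$-dimensional space $V\subset\cE_{1/2}$ such that
\[
\prod_{j\leq k}\sigma_j(\xi)\geq P^{-k}\prod_{j\leq k}\sigma_j(\mu)
\]
and $\sigma_k(\mu)\|u\|_{1/2}^2/P\leq\mu(u^2)\leq P\xi(u^2)$ for all $u\in V$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $m=\lceil3R\rceil$, and let $t(z)$ be the Chebyshev polynomial of degree $m$ evaluated at $z/R$. Then $|t|\leq1$ on $I$. Outside $\Omega_0$,
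\[
|t|\geq\tfrac12\{(1+1/R)^m-1\}\geq2e.
\]
A space of dimension $j+m$ has a $j$-dimensional subspace of functions $u$ divisible by $t$. For these, $\mu((u/t)^2)\geq\mu(u^2)$, and $\|u/t\|_{1/2}\leq\|u\|_{1/2}/2$ by Lemma \ref{maxp}. This proves (a).

(b) The image of the unit ball of $\cE_{1/2}$ under $u\mapsto(\sqrt{w_i}\,u(\theta_i))_i$ is a symmetric convex body. By John's theorem, it lies between an ellipsoid $\{x:x^\top M^{-1}x\leq1\}$ and $\sqrt N$ times that ellipsoid. Let $\lambda_1\geq\lambda_2\geq\cdots$ be the eigenvalues of $M$. Choose $u_1,u_2,\ldots$ in the unit ball that map to the principal semi-axes. Then
\[
\lambda_j/N\leq\sigma_j(\mu)\leq N\lambda_j.
\]
The left inequality comes from the span of $u_1,\ldots,u_j$, and the right one from the Courant--Fischer formula.

For a set $\Theta$ of other atoms, $w_ip(\theta_i|\Theta)$ lies between $1$ and $N$ times the Schur complement $M_{ii}-M_{i\Theta}M_{\Theta\Theta}^{-1}M_{\Theta i}$. The product of the successive Schur complements is $\det M$. The complement with respect to all other indices is $1/(M^{-1})_{ii}$, which is at most $k\lambda_k$ for some $i$. This proves (b).

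(c) Construct $M$ and $u_j$ in the same way. Let the columns of $U$ be the first $k$ unit eigenvectors. Choose a set $S$ of $k$ rows that maximizes $|\det U_S|$. By Cramer's rule, the entries of $UU_S^{-1}$ have modulus at most $1$. Hence $|x|^2=|Ux|^2\leq Nk|U_Sx|^2$ for all $x$. Since $M_{SS}\succeq U_S\,\mathrm{diag}(\lambda_1,\ldots,\lambda_k)\,U_S^\top$,
\[
\det M_{SS}\geq(Nk)^{-k}\lambda_1\cdots\lambda_k.
\]
Let $\xi$ be the restriction of $\mu$ to $S$. Projecting onto the coordinates in $S$ shows that $M_{SS}$ plays the role of $M$ for $\xi$. The claims follow with $V=\mathrm{span}(u_1,\ldots,u_k)$.
\end{proof}

The next lemma is in the spirit of the theorem of Adamjan, Arov, and Krein (1971). Its proof uses the classical alternation argument for exponential sums; see Braess (1986).

\begin{lem}\label{nu}
There is a positive measure $\nu$ on $J$, consisting of $K\leq D$ atoms $t_1<\cdots<t_K$, such that $\|\nu-\bar G\|\leq\eps$ and $\sigma_K(\nu)\geq\eps/P$.
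\end{lem}

\begin{proof}
Let $\mu=\sum_{i\leq k}w_i\delta_{\theta_i}$ be a positive measure on $J$ with mass at most $2$ and exactly $k$ atoms, where $2\leq k\leq D$. We first find a positive $\mu'$ on $J$ with fewer atoms such that
\begin{equation}
\|\mu-\mu'\|\leq P\sigma_k(\mu)+Cn^{-2}.\label{remove}
\end{equation}

Choose $\mu'$ with at most $k-1$ atoms to minimize $\Delta=\max_Y|r|/\omega$, where $r=f_\mu-f_{\mu'}$. The minimum exists by weak compactness, and $\Delta>0$. Suppose that $\mu'$ has $j$ atoms, of which $j_0$ are endpoints of $J$. We may vary their weights and move them within $J$. If $j<k-1$, we may also add mass at a fixed new point $\theta^*\in J$.

No such variation reduces $|r|$ to first order at all points where $|r|=\Delta\omega$. By the separation theorem, there is a nonzero finite sum $\Phi=\sum_a\gamma_a\phi(y_a-\cdot)$ with the following properties:
\begin{itemize}
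\item $r(y_a)=\mathrm{sign}(\gamma_a)\Delta\omega(y_a)$ for every $a$;
\item $\Phi=0$ at the atoms of $\mu'$, and $\Phi'=0$ at its interior atoms;
\item $\Phi'\geq0$ at an atom at the right endpoint, and $\Phi'\leq0$ at an atom at the left endpoint;
\item $\Phi(\theta^*)\leq0$ if $j<k-1$.
\end{itemize}
Let $\mathrm Z$ count real zeros with multiplicity, and let $\mathrm S$ count sign changes of the ordered coefficients. Descartes' rule for exponential sums gives
\[
2j-j_0\leq\mathrm Z(\Phi)\leq\mathrm S(\gamma)\leq\mathrm Z(r)\leq\mathrm S(\mu-\mu')\leq2j-j_0.
\]
Equality therefore holds throughout. In particular, $\Phi$ has no further zeros, and all zeros of $r$ lie between the extreme $y_a$. Thus the sign of $\Phi$ at $+\infty$ equals that of $r$, which is the sign of the last coefficient of $\mu-\mu'$.

By the last equality, that coefficient is negative exactly when the right endpoint is an atom of $\mu'$. In that case $\Phi'<0$ at the endpoint, which is impossible. The left endpoint is excluded in the same way. Hence $j_0=0$, and $\Phi>0$ away from the atoms of $\mu'$. The condition at $\theta^*$ now forces $j=k-1$. We have found $y_1<\cdots<y_{2k-1}$ with $r(y_a)=(-1)^{a-1}\Delta\omega(y_a)$.

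Take $i$ as in Lemma \ref{widths}(b). There is a nonzero sum $\tilde\Phi=\sum_{a\leq2k-1}\tilde\gamma_a\phi(y_a-\cdot)$ with double zeros at the other $k-1$ atoms of $\mu$. By Descartes' rule, its coefficients alternate and it has no further zeros. Normalize it so that $\tilde\gamma_1>0$ and $\sum|\tilde\gamma_a|\omega(y_a)=1$. Then $\tilde\Phi\geq0$ on $\mathbb R$ and $\|\tilde\Phi\|_1\leq1$. By Lemma \ref{root},
\[
\Delta=(\mu-\mu')(\tilde\Phi)\leq w_i\tilde\Phi(\theta_i)\leq P\sigma_k(\mu).
\]
Since $\mu'(I)\leq2\int_Yf_{\mu'}\leq4+8R\Delta$, Lemma \ref{norm}(b) gives (\ref{remove}).

By Carath\'eodory's theorem, some positive measure on $J$ with at most $D$ atoms has the same moments as $\bar G$ up to order $D-1$. By Lemma \ref{norm}(c), it is within $2n^{-2}$ of $\bar G$. Starting from it, apply (\ref{remove}) as long as the term $P\sigma_k(\mu)$ there is at most $\eps/(4D)$. The total error stays below $\eps$. Thus the mass stays near $1$, and $\sigma_1$ stays bounded below. The measure at which we stop is $\nu$.
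\end{proof}

Let $k\leq D$ and $\tau=\ell^{-3}$, and fix $\theta^0_1,\ldots,\theta^0_k\in I$. The \emph{chart} $\cU$ centred at these points is the set of measures $\sum_{i\leq k}w_i\delta_{\theta_i}$ with
\[
w_i>0,\qquad-R<\theta_1<\cdots<\theta_k<R,\qquad|\theta_i-\theta_i^0|<\tau.
\]

\begin{lem}\label{chart}
For each chart there is a linear map $\mathbf c$ from signed measures on $I$ to $\mathbb R^{2k}$, with $|\mathbf c(\mu)|_\infty\leq\|\mu\|$, such that
\[
\|\mu-\mu'\|\leq4k\,|\mathbf c(\mu)-\mathbf c(\mu')|_\infty\qquad(\mu,\mu'\in\cU).
\]
At $\mu\in\cU$, its absolute Jacobian determinant with respect to $(\theta_i,\log w_i)_{i\leq k}$ is $P^{\pm k}\prod_{j\leq k}\sigma_j(\mu)^2$.
\end{lem}

\begin{proof}
For a list $Z$ of $2k$ points of $I$, put $B_Z(z)=\prod_{t\in Z}(z-t)$. Let $\mathcal T_Z$ be the $2k$-dimensional space of functionals that vanish on all functions divisible by $B_Z$. Let $Z^0$ list each $\theta_i^0$ twice. By Auerbach's lemma, there are $e_a\in\mathcal T_{Z^0}$ and $\Phi_a\in\cE_1$, for $a\leq2k$, of norm one and with $e_a(\Phi_b)=\delta_{ab}$. Put $\mathbf c(\mu)=(\mu(\Phi_a))_a$.

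Suppose that $Z$ is within $\tau$ of $Z^0$ in each entry. Let $\zeta\in\mathcal T_Z$ and $\|\Phi\|_1\leq1$. The function $\Psi=\Phi-\sum e_a(\Phi)\Phi_a$ is divisible by $B_{Z^0}$. By Lemma \ref{maxp},
\[
\|\Psi-\Psi B_Z/B_{Z^0}\|_1\leq e(1+2k)\{(1+\tau)^{2k}-1\}\leq1/2.
\]
Since $\zeta(\Psi B_Z/B_{Z^0})=0$, we get $|\zeta(\Phi)|\leq2k|\mathbf c(\zeta)|_\infty+\|\zeta\|/2$. Therefore
\begin{equation}
|\mathbf c(\zeta)|_\infty\leq\|\zeta\|\leq4k|\mathbf c(\zeta)|_\infty\qquad(\zeta\in\mathcal T_Z).\label{iso}
\end{equation}
Taking $Z$ to list the atoms of $\mu$ and $\mu'$ proves the first claim.

Now let $Z$ list each atom of $\mu$ twice. The columns of the Jacobian matrix are the images under $\mathbf c$ of the functionals $\Phi\mapsto w_i\Phi(\theta_i)$ and $\Phi\mapsto w_i\Phi'(\theta_i)$, taken in this order for $i=1,\ldots,k$. The absolute determinant is the product of the distances from each column to the span of the earlier ones. By (\ref{iso}) and duality, these distances are within a factor $P$ of
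\[
w_ip_0(\theta_i|\theta_1,\ldots,\theta_{i-1})\quad\text{and}\quad w_ip_1(\theta_i|\theta_1,\ldots,\theta_{i-1}).
\]
Lemmas \ref{root} and \ref{widths}(b) finish the proof.
\end{proof}

The following lemma compares the base densities at the atoms of two nearby measures. The rational function in its proof is of the type introduced by Newman (1964).

\begin{lem}\label{location}
Fix a power $P_1$ of $\ell$. Let $Q=\exp\{C_*(\log\ell)^2\}$ with $C_*$ sufficiently large, and let $k$ be the number of $j$ with $\sigma_j(\nu)\geq Q\eps$. Then
\begin{equation}
0\leq K-k\leq C\sqrt\ell\,(\log\ell)^2.\label{Kk}
\end{equation}
Every positive measure $\mu$ on $I$ that consists of at most $N$ atoms and satisfies $\|\mu-\nu\|\leq P_1\eps$ has a restriction $\xi$ to $k$ atoms $\theta_1,\ldots,\theta_k$ with
\begin{equation}
\prod_{j\leq k}\sigma_j(\xi)\geq P^{-k}\prod_{j\leq k}\sigma_j(\nu),\qquad\prod_{i\leq k}h(\theta_i)\leq e^{CA_n}\prod_{j\leq K}h(t_j).\label{xi}
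\end{equation}
\end{lem}

\begin{proof}
The bound (\ref{Kk}) follows from Lemma \ref{widths}(a), since $\sigma_{k+1}(\nu)<Q\eps$ and $\sigma_K(\nu)\geq\eps/P$. By (\ref{weyl}), $\sigma_j(\mu)\geq\sigma_j(\nu)/2$ for $j\leq k$. Take $\xi$ and $V$ from Lemma \ref{widths}(c), and call the factor in that statement $P_2$. This gives the first inequality in (\ref{xi}).

For $a\in I$ and a positive integer $q$, put
\[
r(z)=\prod_{j\geq0:\,2^j\leq2R}\Bigl(\frac{z-a-2^j}{z-a+2^j}\Bigr)^q.
\]
Then $|r|\geq1$ on $(-\infty,a]$, and $|r|\leq3^{-q}$ on $I\cap[a+1,\infty)$. Outside $\Omega_0$, each fraction has modulus at most $1+4R$. At most two values of $2^j$ lie in $(|z-a|/2,\,2|z-a|)$, and the product of the other fractions is bounded by an absolute constant. Thus $|r|\leq(CR^2)^q$ there. Choose $q\leq C\log\ell$ with $9^q\geq4P_2$. The denominator of $r$ then has degree $q_*\leq C(\log\ell)^2$.

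Let $F_\xi(a)$ and $F_\nu(a)$ count the atoms in $(-\infty,a]$. We claim that
\begin{equation}
F_\xi(a)\leq F_\nu(a+1)+q_*.\label{count}
\end{equation}
Suppose otherwise. Multiply the denominator of $r$ by $z-t$ for each atom $t>a$ of $\xi$ and each atom $t\leq a+1$ of $\nu$. The resulting polynomial has degree less than $k$. It therefore divides some $u\in V$ with $\|u\|_{1/2}=1$. By Lemma \ref{maxp}, $v=ur$ satisfies $\|v\|_{1/2}\leq e(CR^2)^q$.

Put $x=\mu(u^2)$, so that $x\geq Q\eps/(2P_2)\geq P_1\eps$. Then
\[
\mu(v^2)\geq\xi(u^2)\geq\frac{x}{P_2},\qquad\nu(v^2)\leq9^{-q}\nu(u^2)\leq9^{-q}(x+P_1\eps)\leq\frac{x}{2P_2}.
\]
Consequently,
\[
\frac{Q\eps}{4P_2^2}\leq(\mu-\nu)(v^2)\leq P_1\eps\,e^2(CR^2)^{2q}.
\]
This is false when $C_*$ is large, so (\ref{count}) holds.

The reflected argument gives $F_\xi(a)\geq F_\nu(a-1)-(K-k)-q_*$. Hence
\[
\int_I|F_\xi-F_\nu|\leq2K+2R(K-k+q_*)\leq C\ell(\log\ell)^2.
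\]
Integration by parts, (\ref{H1}), and (\ref{Kk}) now give
\[
\sum_{i\leq k}\log h(\theta_i)-\sum_{j\leq K}\log h(t_j)=(k-K)\log h(R)-\int_I(F_\xi-F_\nu)(\log h)'\leq CA_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratio}]
First, we bound $\Pi(B_0)$ from below. Take the chart $\cU$ centred at $t_1,\ldots,t_K$. Let $\mathcal Q$ be the closed cube with centre $\mathbf c(\nu)$ and half-side $\eps'=\eps/P_3$, where $P_3$ is a sufficiently large power of $\ell$. We show that $\mathcal Q\subset\mathbf c(\cU)$.

The set $\mathcal Q\cap\mathbf c(\cU)$ is nonempty. It is open in $\mathcal Q$ because the Jacobian does not vanish. To see that it is closed, let $\mu$ be a weak limit of elements of $\cU'=\cU\cap\mathbf c^{-1}(\mathcal Q)$, whose masses are bounded. By Lemmas \ref{nu} and \ref{chart},
\begin{equation}
\|\mu-\nu\|\leq4K\eps'\leq\sigma_K(\nu)/4.\label{close}
\end{equation}
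Thus $\sigma_K(\mu)>0$, and $\mu$ has exactly $K$ atoms.

Choose a $K$-dimensional space on which $\nu(u^2)\geq\sigma_K(\nu)\|u\|_{1/2}^2/2$. Evaluation at the atoms of either measure is bijective on this space. The ordered atoms of $\mu$ and $\nu$ are therefore the min--max values of the Rayleigh quotients
\[
\mu(\theta u^2)/\mu(u^2)\qquad\text{and}\qquad\nu(\theta u^2)/\nu(u^2).
\]
These quotients differ by at most $CTK\eps'/\sigma_K(\nu)\leq\tau/2$. Hence $\mu\in\cU$. Since $\mathcal Q$ is connected, the inclusion follows.

By (\ref{close}), $\sigma_j(\mu)\leq2\sigma_j(\nu)$ on $\cU'$. The change of variables formula gives
\[
\int_{\cU'}\prod_{i\leq K}\dd\theta_i\frac{\dd w_i}{w_i}\geq P^{-K}\prod_{j\leq K}\Bigl(\frac{\eps}{\sigma_j(\nu)}\Bigr)^2.
\]
All weights in $\cU'$ exceed $n^{-3}$. Indeed, choosing $u$ to vanish at the other $K-1$ atoms shows that $\sigma_K(\mu)\leq\sqrt n\,w_i$.

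Let $S$ be the sum of the weights of $\Gamma$ that are at most $n^{-3}$. By (\ref{intensity}), $\E e^{n^3S}\leq C$, and so $\Pr(S>n^{-2})\leq Ce^{-n}$. The atoms with larger weights are independent of $S$, and their number is Poisson with mean at most $C\ell$.

Consider the event that $S\leq n^{-2}$ and that the larger atoms form an element of $\cU'$. On this event $\|\Gamma^I-\bar G\|\leq2\eps$, so $d(\Gamma)^2\leq C/n$ by Lemma \ref{hellinger}(c). Normalizing $\Gamma$ changes this distance by at most $\bigl||\Gamma|^{1/2}-1\bigr|\leq d(\Gamma)$. Hence $\Gamma/|\Gamma|\in B_0$ for a suitable $C_0$. Computing the probability of the event from (\ref{intensity}) and (\ref{H1}), we obtain
\begin{equation}
\Pi(B_0)\geq e^{-CA_n}\prod_{j\leq K}h(t_j)\prod_{j\leq K}\Bigl(\frac{\eps}{\sigma_j(\nu)}\Bigr)^2.\label{masslow}
\end{equation}
The first assertion follows, because $K\leq C\ell$, $\sigma_j(\nu)\leq2\sqrt n$, and $h(t_j)\geq e^{-CR^\beta}$.

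Next, we bound $\Pi(B_1)$ from above. The event
\[
\Gamma/|\Gamma|\in B_1,\qquad1\leq|\Gamma|\leq1+1/n
\]
has probability at least $c\,\Pi(B_1)/n$. Let $\mu$ consist of the atoms of $\Gamma$ in $I$ with weights above $n^{-3}$. Outside an event of probability at most $Ce^{-N}$, this measure has at most $N$ atoms and $S\leq n^{-2}$. In that case, Lemma \ref{hellinger}(a) and (b) give $\|\mu-\nu\|\leq P_1\eps$ for a fixed power $P_1$ of $\ell$. By Lemma \ref{location}, $\mu$ then has a restriction $\xi$ satisfying (\ref{xi}).

We bound the expected number of such restrictions by the multivariate Mecke formula (Last and Penrose, 2017). This formula integrates over the $k$ atoms of $\xi$ with respect to (\ref{intensity}), and replaces the remaining atoms by an independent copy $\mu'$ of $\mu$.

The possible measures $\xi$ are covered, up to a null set, by $P^k$ charts. Fix $\mu'$ and one chart. The condition $\|\xi+\mu'-\nu\|\leq P_1\eps$ confines $\mathbf c(\xi)$ to a cube of volume $(2P_1\eps)^{2k}$. The map $\mathbf c$ is injective on the chart. The first inequality of (\ref{xi}) bounds its Jacobian from below, and the second bounds the intensity from above. Therefore
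\begin{equation}
\Pi(B_1)\leq e^{CA_n}\prod_{j\leq K}h(t_j)\prod_{j\leq k}\Bigl(\frac{\eps}{\sigma_j(\nu)}\Bigr)^2+Cne^{-N}.\label{massup}
\end{equation}
The last term is smaller than $\Pi(B_0)$. By (\ref{Kk}),
\[
\prod_{k<j\leq K}\Bigl(\frac{\sigma_j(\nu)}{\eps}\Bigr)^2\leq Q^{2(K-k)}\leq\exp\{C\sqrt\ell\,(\log\ell)^4\}\leq e^{A_n}.
\]
Comparing (\ref{masslow}) with (\ref{massup}) proves the second assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{numerator}]
We use the square-root summation method of Walker (2004) and Walker, Lijoi, and Pr\"unster (2007).

Replacing each $\Phi$ in the definition of $\|\mu\|$ by its Taylor polynomial from Lemma \ref{norm}(c) defines a norm on the first $D$ moments of $\mu$. By Auerbach's lemma, there are linear combinations $l_1(\mu),\ldots,l_D(\mu)$ of these moments such that
\[
\max_a|l_a(\mu)|-n^{-2}|\mu|(I)\leq\|\mu\|\leq D\max_a|l_a(\mu)|+n^{-2}|\mu|(I).
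\]
Partition the mixing distributions into cells by placing each $l_a(G^I)$ in an interval of length $\eps/D$, and $G(I^c)$ in an interval of length $1/n$. There are at most $e^{C\ell^2}$ nonempty cells. By Lemma \ref{hellinger}(a) and (b), at most $P^D\leq e^{C\ell\log\ell}$ of them meet $B_1$.

For a cell $\cC$, put $d_\cC=\inf_{G\in\cC}d(G)$. Lemma \ref{hellinger}(a) and (c) give
\begin{equation}
d(G)^2\leq Cd_\cC^2+C/n\qquad(G\in\cC).\label{cell}
\end{equation}
Each cell is closed under taking mixtures. If $\Pi(\cC)>0$ and $Z_i=\int_\cC L_i\,\dd\Pi$, then $Z_{i+1}/Z_i=f_{G_i}(X_{i+1})/f_0(X_{i+1})$ for some $G_i\in\cC$ that depends on the earlier data. Taking conditional expectations successively gives
\[
\E\sqrt{Z_n}\leq\Pi(\cC)^{1/2}(1-d_\cC^2/2)^n.
\]
For a small $c_0$, it follows from (\ref{cell}) that
\[
\E\Bigl(\int e^{c_0nd(G)^2}L_n\,\dd\Pi\Bigr)^{1/2}\leq C\sum_\cC\Pi(\cC)^{1/2}e^{-nd_\cC^2/4}.
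\]
The cells contained in $B_1$ contribute at most $e^{C\ell\log\ell}\Pi(B_1)^{1/2}$. Every other cell has $nd_\cC^2\geq cN$ by (\ref{cell}). Together these contribute at most $e^{C\ell^2-cN}$, which is smaller than $\Pi(B_0)^{1/2}$ by Theorem \ref{ratio}.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Adamjan, V. M., Arov, D. Z., and Krein, M. G. (1971). Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur--Takagi problem. \emph{Math. USSR Sbornik} \textbf{15}, 31--73.
\item Beckermann, B. and Townsend, A. (2017). On the singular values of matrices with displacement structure. \emph{SIAM J. Matrix Anal. Appl.} \textbf{38}, 1227--1248.
\item Braess, D. (1986). \emph{Nonlinear Approximation Theory}. Springer.
\item Favaro, S. and Fortini, S. (2026). Merging of Bayes and quasi-Bayes empirical Bayes procedures for Poisson compound decisions. arXiv:2607.02340.
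\item Ferguson, T. S. (1973). A Bayesian analysis of some nonparametric problems. \emph{Ann. Statist.} \textbf{1}, 209--230.
\item Ghosal, S., Ghosh, J. K., and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. \emph{Ann. Statist.} \textbf{28}, 500--531.
\item Ghosal, S. and van der Vaart, A. W. (2001). Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. \emph{Ann. Statist.} \textbf{29}, 1233--1263.
\item Goreinov, S. A., Tyrtyshnikov, E. E., and Zamarashkin, N. L. (1997). A theory of pseudoskeleton approximations. \emph{Linear Algebra Appl.} \textbf{261}, 1--21.
\item Kim, A. K. H. (2014). Minimax bounds for estimation of normal mixtures. \emph{Bernoulli} \textbf{20}, 1802--1818.
\item Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.
\item Lo, A. Y. (1984). On a class of Bayesian nonparametric estimates: I. Density estimates. \emph{Ann. Statist.} \textbf{12}, 351--357.
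\item Newman, D. J. (1964). Rational approximation to $|x|$. \emph{Michigan Math. J.} \textbf{11}, 11--14.
\item Ohsawa, T. and Takegoshi, K. (1987). On the extension of $L^2$ holomorphic functions. \emph{Math. Z.} \textbf{195}, 197--204.
\item Polyanskiy, Y. and Wu, Y. (2021). Sharp regret bounds for empirical Bayes and compound decision problems. arXiv:2109.03943.
\item Scricciolo, C. (2011). Posterior rates of convergence for Dirichlet mixtures of exponential power densities. \emph{Electron. J. Stat.} \textbf{5}, 270--308.
\item Sethuraman, J. (1994). A constructive definition of Dirichlet priors. \emph{Statist. Sinica} \textbf{4}, 639--650.
\item Walker, S. G. (2004). New approaches to Bayesian consistency. \emph{Ann. Statist.} \textbf{32}, 2028--2043.
\item Walker, S. G., Lijoi, A., and Pr\"unster, I. (2007). On rates of convergence for posterior distributions in infinite-dimensional models. \emph{Ann. Statist.} \textbf{35}, 738--746.
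\item Yano, K. and Komaki, F. (2015). Information criteria for multistep ahead predictions. arXiv preprint.
\end{list}
\end{document}
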